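# Magnetic heat kernels are continuous because their integrand is

Claude

*Autonomous unpublished manuscript*

**Abstract.** Broderix, Hundertmark and Leschke proved that a Dirichlet Schrödinger semigroup with Kato-type electric and magnetic potentials, on an arbitrary open set, has a jointly continuous kernel given at every point by a Brownian-bridge expectation. We give a short proof under the same hypotheses. With all bridges built from a single one, the random variable under the expectation is itself continuous in $L^1$. We also prove the Feynman–Kac–Itô formula that identifies the kernel.

## 1. The theorem

Let $d\ge2$ and let $\Lambda\subseteq\mathbb R^d$ be open and non-empty. Let $w$ be Brownian motion, started at $x$ under $\mathbb P_x$, with transition density $p_t(x,y)=(2\pi t)^{-d/2}e^{-|x-y|^2/2t}$. Put
$$[f]_T=\sup_x\mathbb E_x\int_0^T|f(w_s)|\,ds,\qquad [f]=[f]_1 .$$
By the Markov property, $[f]_T$ is subadditive in $T$. The Kato class $\mathcal K$ consists of the $f$ with $[f]_T\to0$ as $T\downarrow0$. This is equivalent to the definition by Newton potentials [AS, Thm. 4.5]. Write $1_R$ for the indicator of $B_R=\{|x|<R\}$. Then $f\in\mathcal K_{\rm loc}$ means that $1_Rf\in\mathcal K$ for all $R$. Such an $f$ is locally integrable.

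A *pair* $a=(A,V)$ consists of $A:\mathbb R^d\to\mathbb R^d$ and $V:\mathbb R^d\to\mathbb R$ with
$$|A|^2,\ \operatorname{div}A,\ V\in\mathcal K_{\rm loc},$$
where the divergence is distributional. Pairs form a vector space. A pair is *smooth* if $A$, $V$ and all their derivatives are bounded and continuous. It is *admissible* if $V^-\in\mathcal K$. Admissibility is exactly the hypothesis $A\in\mathcal H_{\rm loc}$, $V\in\mathcal K_\pm$ of [BHL].

For an admissible pair, $H$ is the self-adjoint operator in $L^2(\Lambda)$ defined by the closure of the semibounded form
$$h(u,v)=\tfrac12\langle(-i\nabla-A)u,(-i\nabla-A)v\rangle+\int V\bar uv,\qquad u,v\in C_c^\infty(\Lambda).$$
We denote the domain of the closure by $Q$. The *action* of a pair along a process $X$ is
$$S_s(a|X)=i\int_0^sA(X_r)\cdot dX_r+\int_0^s\big(\tfrac i2\operatorname{div}A+V\big)(X_r)\,dr .$$
It is linear in $a$.

Fix one standard Brownian bridge $\beta$ from $0$ to $0$ on $[0,1]$. For $z=(t,x,y)$, realize the bridge from $x$ to $y$ in time $t$ as
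$$b^z_s=x+\tfrac st(y-x)+\sqrt t\,\beta_{s/t},\qquad 0\le s\le t .$$
We write $b^z\subset G$ if the whole path lies in $G$. Define
$$S(z)=\lim_{s\uparrow t}S_s(a|b^z),\qquad \Xi(z)=1\{b^z\subset\Lambda\},$$
$$k_t(x,y)=p_t(x,y)\,\mathbb E\big[e^{-S(z)}\,\Xi(z)\big].\tag{1}$$
The limit specifies how the integral is read at time $t$, where the drift of the bridge is singular. Its existence is part of the theorem.

**Theorem.** *Let $a$ be admissible.*

1. *For every $z$, the limit $S(z)$ exists almost surely. The map $z\mapsto e^{-S(z)}\Xi(z)$ is continuous from $(0,\infty)\times\Lambda\times\Lambda$ to $L^1(\mathbb P)$. In particular, $k$ is jointly continuous there.*
2. *There are constants $C,c$ with $|k_t(x,y)|\le Ce^{ct}p_{2t}(x,y)$. Hence $k_t$ defines a bounded operator $L^p(\Lambda)\to L^q(\Lambda)$ for $1\le p\le q\le\infty$.*
3. *On $L^2(\Lambda)$ this operator is $e^{-tH}$. For all $\psi\in L^p(\Lambda)$, $1\le p\le\infty$, and all $x\in\Lambda$,*
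$$\int_\Lambda k_t(x,y)\psi(y)\,dy=\mathbb E_x\big[e^{-S_t(a|w)}\,1\{w[0,t]\subset\Lambda\}\,\psi(w_t)\big].\tag{2}$$

The right side of (2) is the definition of $e^{-tH}:L^p\to L^q$ in [BHL]. So the Theorem contains their main result, Theorem 6.1, together with their Feynman–Kac–Itô formula, Proposition 2.9.

### Previous work

For $A=0$, continuity of the kernel is proved in Simon [S3, Thm. B.7.1] on $\mathbb R^d$, and in Chung–Zhao [CZ, Thm. 3.17] and Sznitman [Sz, Prop. 1.3.5] on open sets. The general case is due to [BHL]. Later extensions, all on $\mathbb R^d$, treat operators unbounded below [BLM], matrix coefficients [G] and quantized fields [M1]. Matte [M2] proves the bridge formula on open sets for $A\in L^2_{\rm loc}$, as an almost-everywhere identity, using the same passage from $\mathbb R^d$ to $\Lambda$ as [BHL].

The simplest earlier proof of the full theorem that I know is the original one. It has two parts.

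- The Feynman–Kac–Itô formula for singular potentials on $\mathbb R^d$ is quoted. Six lemmas transfer it to $\Lambda$ (Appendix B). They use a singular barrier potential, Hölder continuity of paths, a form-core theorem and four monotone limits of forms.
- Continuity is proved by cutting a short time interval off the bridge. The error is controlled by small-time estimates for the exponential functional (Appendix C). The remainder is controlled by explicit Gaussian computations, (6.22)–(6.27).

### What is new

Continuity in probability is preserved by exponentials and products. We can therefore treat the potentials and the domain separately.

- The action needs one *linear* estimate, (6) below. It gives existence of the bridge integral, continuity in $z$ and continuity in the potentials.
- The indicator is continuous in probability for every open set, because it is lower semicontinuous and has a continuous mean.

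The continuity proof uses no operator theory, no small-time expansion of $e^{-S}$ and no computation of Gaussian integrals. It also gives more than [BHL], namely continuity of the integrand.

To identify the kernel, we confine the paths to a *compact* subset of $\Lambda$ and then exhaust $\Lambda$. Each step is a weak limit in Hilbert space. This replaces both Appendix B and the formula quoted there. The other two results announced in the abstract of [BHL] follow in a few lines (Section 5).

Several ingredients are borrowed. Rescaling a fixed bridge is classical, and splitting a bridge into halves is used in [BHL]. Approximation in Kato norm comes from [S3, §B.10] and [BHL]; we reprove what we need. Lemma 4 combines Hunt's first-exit formula with Scheffé's argument. Imposing Dirichlet conditions by large potentials goes back at least to [S1], and the weak limits of resolvents are in the spirit of [S2].

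## 2. Standard facts

We use the following textbook facts; see [RY], [Sz] and [CZ].

**(F1) Bridges.** The bridge $b^z$ is a continuous semimartingale on $[0,t]$. Its reversal $\check b^z_s=b^z_{t-s}$ is a bridge from $y$ to $x$. On $[0,t]$ we have $\mathbb P_x=\int p_t(x,y)\operatorname{Law}(b^z)\,dy$. If $F\ge0$ depends only on the path up to a time $s<t$, then
$$p_t(x,y)\,\mathbb EF(b^z)=\mathbb E_x\big[F(w)\,p_{t-s}(w_s,y)\big].$$
In particular,
$$p_t(x,y)\,\mathbb EF(b^z)\le(\pi t)^{-d/2}\,\mathbb E_xF(w)\quad\text{if $F$ depends only on $[0,t/2]$.}\tag{3}$$

**(F2) Stochastic integrals.** We use Itô's formula, Itô's isometry and Doob's $L^2$ inequality. Stochastic integrals are local, and are unchanged by an absolutely continuous change of measure. If uniformly bounded predictable integrands converge pointwise, their integrals against a fixed semimartingale converge in probability. For a smooth pair, and $X$ a Brownian motion or bridge, $\operatorname{Im}S_s(a|X)$ is a Stratonovich integral. That is, it is the limit in probability of the sums
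$$\sum_j\tfrac12\big(A(X_{s_j})+A(X_{s_{j+1}})\big)\cdot(X_{s_{j+1}}-X_{s_j})\tag{4}$$
over partitions of $[0,s]$ with mesh tending to $0$.

**(F3) Khasminskii's lemma.** If $U\ge0$ and $[U]_\delta\le\frac12$, then $\mathbb E_x\exp\int_0^TU(w_s)\,ds\le2^{1+T/\delta}$ for all $x$ and $T$.

## 3. Continuity

Define seminorms on pairs by
$$N_R(a)=[1_R|A|^2]^{1/2}+[1_R\operatorname{div}A]+[1_RV].$$
Write $a_n\to a$ if $N_R(a_n-a)\to0$ for every $R$.

**Lemma 1.** *Every pair $a$ is a limit of smooth pairs $a_n$ with $[V_n^-]_T\le[V^-]_T$ for all $T$.*

*Proof.* Take $a_n=\chi_n\,(\eta_n*a)$. Here $\eta_n\ge0$ is a mollifier supported in $B_{1/n}$, and $\chi_n\in C_c^\infty$ has values in $[0,1]$ and equals $1$ on $B_n$. Translation invariance gives $[\eta_n*f]_T\le[f]_T$. Since $V_n^-\le\eta_n*V^-$, the stated bound follows.

Let $(F,r)$ be $(A,2)$, $(\operatorname{div}A,1)$ or $(V,1)$. Split the time integral at $\varepsilon\in(0,1)$ and use Jensen's inequality on the first part:
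$$\big[1_R|\eta_n*F-F|^r\big]\le2^r\big[1_{R+1}|F|^r\big]_\varepsilon+(2\pi\varepsilon)^{-d/2}\int_{B_R}|\eta_n*F-F|^r .$$
Let $n\to\infty$ and then $\varepsilon\downarrow0$. ∎

Every compact subset of $(0,\infty)\times\mathbb R^d\times\mathbb R^d$ lies in one of the sets
$$Z_L=\{(t,x,y):\ 0<t\le L,\ \min(|x|,|y|)\le L,\ |x-y|^2\le Lt\}.$$

**Lemma 2.** *If $a_n\to a$, then $\sup_{s<t}|S_s(a_n|b^z)-S_s(a|b^z)|\to0$ in probability, uniformly in $z\in Z_L$.*

*Proof.* Let $S^R$ be the action with each of $A$, $\operatorname{div}A$ and $V$ multiplied by $1_R$. It equals $S$ as long as the path stays in $B_R$. Doob's inequality and Itô's isometry give, for every pair $a$ and every $x$,
$$\mathbb E_x\sup_{s\le L}|S^R_s(a|w)|\le C_LN_R(a).\tag{5}$$
Paths are bounded on bounded time intervals. So the action along $w$ is well defined, and by (F1) so is the action along $b^z$ on $[0,t)$. For the same reasons, (5) implies:

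$(*)$ If $a_n\to a$, then $S(a_n|X)\to S(a|X)$ uniformly on $[0,t']$ in probability. Here $X=w$, or $X=b^z$ and $t'<t$.

To reach time $t$, first let $a$ be smooth. The sums (4) change sign when the path is reversed. Hence, with $b=b^z$,
$$S_t(a|b)-S_{t-s}(a|b)=\overline{S_s(a|\check b)} .$$
By continuity, this holds almost surely for all $s$ at once. It follows that
$$\sup_{s\le t}|S_s(a|b)|\le\sup_{s\le t/2}|S_s(a|b)|+2\sup_{s\le t/2}|S_s(a|\check b)| .$$
On the event $b\subset B_R$ we may replace $S$ by $S^R$ on the right. For $z\in Z_L$ we have $(\pi t)^{-d/2}\le2^{d/2}e^{L/2}p_t(x,y)$ and $|x|,|y|\le2L$. Applying (3) and (5) to $b$ and to $\check b$ therefore gives
$$\mathbb E\Big[1\wedge\sup_{s<t}|S_s(a|b^z)|\Big]\le C_L'\,N_R(a)+\mathbb P\big(2L+\sqrt L\sup|\beta|\ge R\big).\tag{6}$$

By Lemma 1 and $(*)$, this holds for every pair if the supremum is restricted to $s\le t'<t$. Letting $t'\uparrow t$ gives (6) for every pair. Now apply (6) to $a_n-a$, let $n\to\infty$, and then let $R\to\infty$. ∎

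**Lemma 3 (the action).** *For every pair, $S(z)$ exists almost surely and is continuous in probability on $(0,\infty)\times\mathbb R^d\times\mathbb R^d$.*

*Proof.* Put $\gamma_s=(1-s)x+sy+\sqrt t\,\beta_s$. For a smooth pair,
$$S(z)=i\sqrt t\int_0^1A(\gamma_s)\cdot d\beta_s+\int_0^1\big(i(y-x)\cdot A+\tfrac{it}2\operatorname{div}A+tV\big)(\gamma_s)\,ds .$$
This is continuous in probability by the dominated convergence in (F2).

In general, take smooth $a_n\to a$. By Lemma 2, for fixed $z$ a subsequence of $S(a_n|b^z)$ converges almost surely to $S(a|b^z)$, uniformly on $[0,t)$. So the limit $S(z)$ exists. By Lemma 2 again, $z\mapsto S(z)$ is a locally uniform limit of continuous maps for the metric $\mathbb E[1\wedge|Y-Y'|]$. ∎

Applied to the pairs $(0,|A|^2)$, $(0,|\operatorname{div}A|)$ and $(0,|V|)$, Lemma 3 shows that these three functions are almost surely integrable along the whole bridge. Also, $S(z)$ is a limit in probability of functions of the path. So (1) does not depend on how the bridge is realized.

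**Lemma 4 (the indicator).** *$\Xi(z)$ is continuous in probability on $(0,\infty)\times\Lambda\times\Lambda$.*

*Proof.* We first show that $\mathbb E\,\Xi(z)$ is continuous. Let $\tau$ be the first exit time from $\Lambda$, and set $p_s=0$ for $s\le0$. For $s<t$, (F1) and the strong Markov property give
$$p_t(x,y)\,\mathbb P(\tau(b^z)\le s)=\mathbb E_x[p_{t-s}(w_s,y);\tau\le s]=\mathbb E_x[p_{t-\tau}(w_\tau,y);\tau\le s].$$
Let $s\uparrow t$. Since $y\in\Lambda$, we obtain Hunt's formula
$$m(t,x,y):=p_t(x,y)\big(1-\mathbb E\,\Xi(z)\big)=\mathbb E_x[p_{t-\tau}(w_\tau,y);\tau<\infty].$$
Here $w_\tau\notin\Lambda$, and $(s,v)\mapsto p_s(0,v)$ is uniformly continuous on $\mathbb R\times\{|v|\ge r\}$ for each $r>0$. So $m$ is continuous in $(t,y)$, uniformly in $x$. By time reversal $m$ is symmetric in $x$ and $y$. Hence it is jointly continuous.

Now let $z_n\to z$. If $\Xi(z)=1$, the range of $b^z$ is a compact subset of the open set $\Lambda$, so $\Xi(z_n)=1$ for large $n$. Thus $(\Xi(z)-\Xi(z_n))^+\to0$ pointwise, and
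$$\mathbb E|\Xi(z_n)-\Xi(z)|=2\,\mathbb E\big(\Xi(z)-\Xi(z_n)\big)^++\mathbb E\,\Xi(z_n)-\mathbb E\,\Xi(z)\to0 .\qquad∎$$

**Proof of parts 1 and 2 of the Theorem.** Choose $\delta>0$ with $[V^-]_\delta\le\frac18$. We have
$$|e^{-S(z)}|^2\le e^{2\int_0^{t/2}V^-(b^z_s)ds}\;e^{2\int_0^{t/2}V^-(\check b^z_s)ds}.$$
So Cauchy–Schwarz, (3) and (F3) give
$$p_t(x,y)\,\mathbb E|e^{-S(z)}|^2\le(\pi t)^{-d/2}\,2^{1+t/\delta}.\tag{7}$$
Thus $e^{-S(z)}\Xi(z)$ is locally bounded in $L^2(\mathbb P)$. It is continuous in probability by Lemmas 3 and 4. By uniform integrability it is continuous in $L^1(\mathbb P)$. This proves part 1.

By (7) and Cauchy–Schwarz,
$$p_t(x,y)\,\mathbb E|e^{-S(z)}|\le\big(p_t(x,y)\,(\pi t)^{-d/2}\,2^{1+t/\delta}\big)^{1/2}=Ce^{ct}p_{2t}(x,y),\tag{8}$$
where $C$ and $c$ depend only on $d$ and $\delta$. With Young's inequality this proves part 2. ∎

The same reasoning gives continuity in the potentials. Suppose that $a_n\to a$ and $[V_n^-]_\delta\le\frac18$ for all $n$. Let $S^{(n)}(z)$ be the bridge action of $a_n$. By (7), both $e^{-S^{(n)}(z)}$ and $e^{-S(z)}$ are bounded in $L^2(\mathbb P)$, uniformly in $n$ and $z\in Z_L$. Their difference is $e^{-S}(e^{S-S^{(n)}}-1)$, which therefore tends to $0$ in probability uniformly on $Z_L$, by Lemma 2. Hence
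$$\sup_{z\in Z_L}\mathbb E\big|e^{-S^{(n)}(z)}-e^{-S(z)}\big|\to0 .\tag{9}$$

## 4. Identification of the kernel

We now prove part 3.

**Formula (2).** Let $\psi$ be bounded and $a$ smooth. If $\operatorname{Im}S$ is replaced on both sides by a sum (4), then (2) is the disintegration of $\mathbb P_x$ in (F1). Bounded convergence gives (2) itself.

For admissible $a$, take $a_n$ from Lemma 1. The left sides of (2) converge by (8) and (9). The right sides converge by $(*)$ and the $L^2$ bound from (F3). Finally, truncate a general $\psi\in L^p$. The formula for $(0,V)$ and $|\psi|$ holds by monotone convergence, is finite by (8), and supplies the dominating functions.

It remains to show that $k_t$ is the kernel of $e^{-tH}$.

**Step 1: smooth pairs on $\mathbb R^d$.** In this case
$$H=-\tfrac12\Delta+iA\cdot\nabla+\tfrac i2\operatorname{div}A+\tfrac12|A|^2+V,$$
and the domain of $H^m$ is the Sobolev space $W^{2m,2}(\mathbb R^d)$. So for $f\in C_c^\infty$, the function $v(s,\cdot)=e^{-sH}f$ is smooth, and it and its derivatives are bounded on $[0,t]\times\mathbb R^d$. By Itô's formula, $e^{-S_s(a|w)}v(t-s,w_s)$ has no drift, so it is a bounded martingale. Comparing $s=0$ with $s=t$ and using (2) shows that $k_t$ is the kernel of $e^{-tH}$. Then (8) gives $\|e^{-tH}\|\le Ce^{ct}$, that is, $H\ge-c$.

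**Step 2: confinement to a compact set.** Return to general $a$ and $\Lambda$. Fix $f\in C_c^\infty(\Lambda)$. Fix $\lambda>c$ so large that $h_\lambda=h+\lambda\langle\cdot,\cdot\rangle$ satisfies $h_\lambda(u,u)\ge\|u\|_2^2$. For $G$ open or compact, put
$$u^G(x)=\int_0^\infty e^{-\lambda t}\int p_t(x,y)\,\mathbb E\big[e^{-S(z)}1\{b^z\subset G\}\big]f(y)\,dy\,dt.\tag{10}$$
This function vanishes off $G$. By (8), its modulus is at most
$$g(x)=C\int_0^\infty e^{(c-\lambda)t}\int p_{2t}(x,y)|f(y)|\,dy\,dt,\qquad g\in L^2\cap L^\infty .$$

Let $\theta\in C_c^\infty(\Lambda)$ have values in $[0,1]$, and put $K=\{\theta=1\}$ and $u=u^K$. We claim that $u\in W^{1,2}(\mathbb R^d)$ and
$$h_\lambda(u,u)\le\|g\|_2\|f\|_2,\qquad h_\lambda(\varphi,u)=\langle\varphi,f\rangle\quad\text{for }\varphi\in C_c^\infty,\ \operatorname{supp}\varphi\subset K,\tag{11}$$
where $h$ is given by its integral expression.

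The claim involves the potentials only near $K$. To prove it, we may therefore multiply $a$ by a cutoff $\chi\in C_c^\infty$ with values in $[0,1]$ that equals $1$ near $K$. The pair stays admissible with the same $\delta$, because $\operatorname{div}(\chi A)=\chi\operatorname{div}A+\nabla\chi\cdot A$ and $|A|\le1+|A|^2$. The pairs constructed in Lemma 1 then satisfy $A_n\to A$ in $L^2$ and $V_n\to V$ in $L^1$.

Let $H_n$ be the operator on $\mathbb R^d$ for the smooth pair $(A_n,\,V_n+n(1-\theta))$, and let $u_n=(H_n+\lambda)^{-1}f$. The same $\delta$ serves for all these pairs. By Step 1, $u_n$ is given by (10) with the random variable
$$e^{-S^{(n)}(z)}\exp\Big(-n\int_0^t(1-\theta)(b^z_s)\,ds\Big)$$
under the expectation. For every continuous path, the second factor tends to $1\{b^z\subset K\}$. By (8) and (9), we get $|u_n|\le g$ and $u_n\to u$ pointwise. Consequently,
$$u_n\to u,\quad A_nu_n\to Au\quad\text{in }L^2;\qquad V_nu_n\to Vu,\quad V_n|u_n|^2\to V|u|^2\quad\text{in }L^1 .$$

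Test the equation $(H_n+\lambda)u_n=f$ against $u_n$ and drop the term containing $n(1-\theta)\ge0$:
$$\tfrac12\|(-i\nabla-A_n)u_n\|_2^2+\int(V_n+\lambda)|u_n|^2\le\|g\|_2\|f\|_2 .$$
So $\nabla u_n$ is bounded in $L^2$. Hence $u\in W^{1,2}$, and $(-i\nabla-A_n)u_n\to(-i\nabla-A)u$ weakly in $L^2$. Weak lower semicontinuity of the norm gives the inequality in (11). Testing against $\varphi$, on whose support $1-\theta$ vanishes, gives the equality. This proves the claim.

The function $u\in W^{1,2}$ is bounded and has compact support in $\Lambda$. Its mollifications eventually lie in $C_c^\infty(\Lambda)$. They converge to $u$ in $W^{1,2}$, and boundedly almost everywhere. Since $|A|^2$ and $V$ are locally integrable, they also converge in form norm. Thus $u^K\in Q$, and (11) holds for the closed form.

**Step 3: exhaustion.** Choose $\theta_j$ so that each compact subset of $\Lambda$ lies in $K_j=\{\theta_j=1\}$ for all large $j$. Paths have compact range, so $1\{b^z\subset K_j\}\to\Xi(z)$. By dominated convergence, $u^{K_j}\to u^\Lambda$ in $L^2$.

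By (11), this sequence is bounded in the Hilbert space $(Q,h_\lambda)$. So $u^\Lambda\in Q$, and the convergence holds weakly in $Q$. Therefore $h_\lambda(\varphi,u^\Lambda)=\langle\varphi,f\rangle$ for all $\varphi\in C_c^\infty(\Lambda)$. These functions are dense in $Q$ by definition, so $u^\Lambda=(H+\lambda)^{-1}f$.

For $\varphi,f\in C_c^\infty(\Lambda)$, the continuous functions
$$t\mapsto\langle\varphi,e^{-tH}f\rangle\qquad\text{and}\qquad t\mapsto\iint\overline{\varphi(x)}\,k_t(x,y)f(y)\,dy\,dx$$
thus have the same Laplace transform for all large $\lambda$. Hence they coincide. Both operators are bounded on $L^2(\Lambda)$, so they are equal. The Theorem is proved. ∎

## 5. Two consequences

This section is not needed for the Theorem.

**Corollary 5** ([BHL, Thm. 4.1]). *Let $t>0$ and $1\le p\le q\le\infty$. Then $e^{-tH}$ maps $L^p(\Lambda)$ into $L^q(\Lambda)\cap C(\Lambda)$, and (2) gives the continuous representative. The image of the unit ball is equicontinuous. If $p<\infty$, each image function tends to $0$ at infinity.*

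*Proof.* Continuity and decay of (2) follow from parts 1 and 2 of the Theorem by dominated convergence. So does continuity of $x\mapsto k_t(x,\cdot)\in L^{p'}(\Lambda)$ when the dual exponent $p'$ is finite. This gives equicontinuity for $p>1$. For $p=1$, factor $e^{-tH}=e^{-tH/2}e^{-tH/2}$ through $L^2$. ∎

**Corollary 6.** *Let $a_n\to a$ be admissible pairs with $\sup_n[V_n^-]_T\to0$ as $T\downarrow0$. Let $k^{(n)}$ be the kernel for $a_n$. For each compact $K\subset\mathbb R^d$ and each $T>0$, there are $\varepsilon_n\to0$ such that*
$$|k^{(n)}_t(x,y)-k_t(x,y)|\le\varepsilon_n\,p_{4t}(x,y)$$
*whenever $0<t\le T$ and at least one of $x,y$ lies in $K$.*

*Proof.* Take $L\ge T$ with $K\subset B_L$. On $Z_L$, the ratio $|k^{(n)}_t-k_t|/p_{4t}$ tends to $0$ uniformly, by (9) and $p_t\le2^dp_{4t}$. At the remaining points $|x-y|^2>Lt$, so (8) bounds the ratio by $C_Te^{-L/8}$. Let $n\to\infty$ and then $L\to\infty$. ∎

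Multiply the difference of the two semigroups by the indicator of $K$, on either side. By Young's inequality, its $L^p\to L^q$ norm is at most a constant times $\varepsilon_nt^{-\frac d2(\frac1p-\frac1q)}$. This is the local norm continuity of [BHL, Thm. 5.1], including uniformity down to $t=0$ when $p=q$.

The hypotheses of that theorem are stated with the Newton kernel $g_\rho$ truncated to $B_\rho$, and they imply ours. Indeed, for fixed $\rho\le\frac12$,
$$\int_0^Tp_s(0,v)\,ds\le C_d\,g_\rho(v)+o(1)\,e^{-|v|}\qquad(T\downarrow0),$$
and $e^{-|v|}$ is bounded by a summable combination of translates of $g_\rho$. Hence $[f]_T\le(C_d+o(1))\sup_x(g_\rho*|f|)(x)$, uniformly in $f$. By subadditivity, $[f]$ is then bounded by a multiple of the Kato norm used in [BHL].
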